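\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bq}{\bar q}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{argmax}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Limit laws for the overlaps\\ on the whole Nishimori line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the overlap array on the Nishimori line for every bounded spin distribution and every signal-to-noise ratio. Up to the spin-flip symmetry, a central limit theorem holds exactly when the replica symmetric potential has a single, non-degenerate maximizer. In all other cases we find the scale and prove convergence to a non-Gaussian limit. For Ising spins at the critical point the scale is $N^{-1/3}$.
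\end{abstract}

\section{Introduction}

The fluctuations of a mean-field order parameter reflect the shape of a potential near its maxima. For the Curie--Weiss magnetization, a non-degenerate maximum gives a central limit theorem (CLT), a degenerate one gives a quartic law, and several maxima give a mixture \cite{EN}. A random field changes the last two answers. At a degenerate maximum the magnetization follows a root of a Gaussian variable \cite{AP}. At coexistence the disorder selects a phase through Gaussian free energy fluctuations \cite{APZ,IK}. In the Sherrington--Kirkpatrick (SK) model the overlaps are Gaussian at high temperature \cite{GT,T}. At the critical temperature their scale is $N^{-1/3}$, as predicted by a cubic replica action \cite{PRS}. Du and Huang recently proved this and found the limit law, by comparison with the spherical model \cite{DH1,DH2}.

On the Nishimori line \cite{Ni} the Gibbs measure is the posterior of the spiked Wigner model, and the pressure $p(\lambda)$ is the maximum of a scalar potential \cite{BDM,LM}. El Alaoui, Krzakala and Jordan computed the asymptotic variance of the overlap \cite{EKJ}. Camilli, Contucci and Mingione proved a CLT for the whole array \cite{CCM}, which is the closest earlier result. Both works assume that $p$ is twice differentiable at $\lambda$, and that either $\lambda$ is below the reconstruction threshold or the spin distribution is not symmetric. They leave out the ferromagnetic phase of the Ising model, the critical points and the first order transitions.

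Here we remove all these restrictions. Theorem~\ref{main} gives the scale and the limit in each of five cases, which exhaust all bounded spin distributions and all $\lambda>0$. Our tools are Talagrand's cavity interpolation, in the form used in \cite{EKJ,CCM}, and Gaussian comparison. At degenerate points the linear cavity system of those papers is singular, and we replace its inversion by three arguments: a transport equation in $\lambda$, a comparison of the sizes $N$ and $N+1$, and a variational principle that holds sample by sample.

Section~\ref{s:def} states the result and Section~\ref{s:tools} collects the tools. Sections~\ref{s:a}--\ref{s:e} treat the five cases. The Appendix shows that the potential is never infinitely flat.

\section{Definitions and main result}\label{s:def}

Let $P$ be a probability measure on $[-K,K]$ which is not a point mass. The signal $x^0$ has law $P^{\otimes N}$. With independent standard Brownian motions $W_{ij}$ and $B_i$, set
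\begin{multline}\label{ham}
-H(x)=\sum_{i<j}\Big[\frac{W_{ij}(\lambda)}{\sqrt N}x_ix_j+\frac\lambda Nx_ix_jx_i^0x_j^0-\frac{\lambda}{2N}x_i^2x_j^2\Big]\\
+\sum_i\Big[B_i(h)x_i+hx_ix_i^0-\frac h2x_i^2\Big].
\end{multline}
Let $Z(\lambda,h)=\int e^{-H}dP^{\otimes N}$ and $L=\log Z$. The model of interest has $h=0$; the side information $h$ appears only in proofs. The Gibbs measure $\langle\cdot\rangle$ is the posterior of $x^0$ given the observations $W_{ij}(\lambda)+\lambda x_i^0x_j^0/\sqrt N$ and $B_i(h)+hx_i^0$, and $Z$ is their likelihood ratio against pure noise. We write $x^1,x^2,\dots$ for replicas, $\nu=\E\langle\cdot\rangle$, and $q_{ab}=x^a\cdot x^b/N$. The Nishimori identities say that $x^0,x^1,\dots$ are i.i.d.\ given the observations.

For a single spin $x^0\sim P$ and a Brownian motion $B$ define
\[
\ell(r)=\log\int e^{B(r)x+rxx^0-rx^2/2}\,dP(x),\qquad \psi(r)=\E\,\ell(r).
\]
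Let $\mathsf m$ and $\mathsf v$ be the mean and variance of the corresponding posterior, and put
\[
F(r)=2\psi'(r)=\E\,\mathsf m^2,\qquad \alpha=F'(r)=\E\,\mathsf v^2,\qquad \beta=\E\,\mathsf m^2\mathsf v,\qquad \gamma=\Var(\mathsf m^2).
\]
Note that $\beta>0$ when $r>0$. The potential and the fixed point function are
\[
\Phi(q)=\psi(\lambda q)-\frac{\lambda q^2}4,\qquad u(q)=q-F(\lambda q)=-\frac2\lambda\Phi'(q).
\]
Let $\cM$ be the set of maximizers of $\Phi$ on $[0,\infty)$. Since $F(0)\ge0$, they are all zeros of $u$. By the Appendix, $u$ vanishes to finite order at each of its zeros, so $\cM$ is finite. If $\cM=\{\bq\}$ we write
\[
u(q)=\omega\,(q-\bq)^k+O(|q-\bq|^{k+1}),\qquad\omega>0,
\]
and evaluate $\alpha,\beta,\gamma$ at $r=\lambda\bq$. The order $k$ is odd if $\bq>0$.

If $\bq=0$ and $k\ge2$, then $P$ is centered and $\lambda(\int x^2dP)^2=1$. In this case we rescale the spins so that $\int x^2dP=1$ and $\lambda=1$, and we set $\kappa=\int x^3dP$. Then $u(q)=(1-\kappa^2/2)q^2+O(q^3)$, so $k=2$ if $\kappa^2<2$ and $k\ge3$ if $\kappa^2=2$.

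Finally, let $\hat q_{ab}=|q_{ab}|$ if $P$ is symmetric and $\cM\ne\{0\}$, and $\hat q_{ab}=q_{ab}$ otherwise.

\begin{theorem}\label{main}
Let $\lambda>0$ and $h=0$. The following limits hold in law under $\nu$, jointly for $0\le a<b\le n$. The variables $g,g_a,g_{ab}$ are independent standard Gaussians.
\begin{enumerate}
\item[(a)] If $\cM=\{\bq\}$ and $k=1$, then with $\tau=1-\lambda\alpha>0$ and $\tau'=\tau+\lambda\beta$,
\[
\sqrt N(\hat q_{ab}-\bq)\to\sqrt{\frac\alpha\tau}\,g_{ab}+\sqrt{\frac{\beta}{\tau\tau'}}\,(g_a+g_b)+\frac1\tau\sqrt{\gamma+\frac{4\lambda\beta^2}{\tau'}}\;g .
\]
\item[(b)] If $\cM=\{\bq\}$, $\bq>0$ and $k\ge3$, then, taking the real $k$-th root,
\[
N^{1/(2k)}(\hat q_{ab}-\bq)\to\big(\omega^{-1}\sqrt{\gamma+4\beta}\;g\big)^{1/k}.
\]
\item[(c)] Suppose that $\cM=\{0\}$ and $k=2$ at $\lambda=1$. For every $s\in\mathbb R$, at $\lambda=1+sN^{-1/3}$ the array $N^{1/3}q_{ab}$ converges, with all moments, to a non-Gaussian array $X_{ab}$. Its law depends only on $s$ and $\kappa^2$. If $f$ is a smooth function of $(X_{ab})_{a<b\le n}$ with derivatives of polynomial growth, the expectation of $f$ converges at rate $N^{-1/3}(\log N)^{C_f}$, and
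\begin{equation}\label{loop}
\E\Big[\partial_{01}f+f\Big(sX_{01}+\frac{\kappa^2}2X_{01}^2+\sum_{c=2}^nX_{0c}X_{1c}-nX_{0,n+1}X_{1,n+1}\Big)\Big]=0 .
\end{equation}
\item[(d)] If $\cM=\{0\}$ and $k\ge3$, then, with $B$ a standard Brownian motion,
\[
N^{1/(2k-1)}q_{ab}\to\argmax_{x\ge0}\int_0^x\big(2B(y)-\omega y^k\big)\,dy .
\]
\item[(e)] If $\cM=\{q_1<\dots<q_l\}$ with $l\ge2$, then $\hat q_{ab}\to q_J$. Here $J$ is the almost surely unique index maximizing a centered Gaussian vector $(G_j)$ with
\[
\E\,G_iG_j=\Cov\big(\ell(\lambda q_i),\ell(\lambda q_j)\big)-\frac\lambda2(q_i\wedge q_j)^2 .
\]
In particular, two coexisting phases have probability $1/2$ each.
\end{enumerate}
\end{theorem}

\begin{remark}
All five limits are non-degenerate. Hence $\sqrt N\hat q_{01}$ is tight after centering only in case (a). For Ising spins $F$ is strictly concave \cite{DAM}, so (a) applies to every $\lambda\ne1$ and (c), with $\kappa=0$, to $\lambda=1$.
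\end{remark}

\begin{remark}
Case (a) contains the theorem of \cite{CCM}, whose proof uses $\tau>0$. At a point of type (c) the pressure is twice differentiable, since $p'(\lambda)=O((\lambda-1)^2)$, and yet the CLT fails. Such a point must therefore be excluded from the statement in \cite{CCM}, in agreement with the closing discussion of that paper.
\end{remark}

\section{Methods and preliminary results}\label{s:tools}

The constants $C,c_1,c_2$ are positive, do not depend on $N$, and may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$.

\subsection{Properties of the cavity measure}

Let $f$ depend on $x^0,\dots,x^n$, and let $\Pi$ be $f$ times a polynomial in sums over the replica labels $\{0,1,\dots,M\}$. By exchangeability, $\nu(\Pi)$ is a polynomial in $M$ for large $M$. We write $\nu^\circ(\Pi)$ for the value of this polynomial at $M=0$. For example,
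\[
\nu^\circ\Big(f\sum_{a<b}Y_{ab}\Big)=\nu\Big(f\Big[\sum_{0\le a<b\le n}Y_{ab}-n\sum_{a=0}^nY_{a,n+1}+\frac{n(n+1)}2Y_{n+1,n+2}\Big]\Big).
\]
So $\nu^\circ$ is only a shorthand for finite linear combinations of expectations. Inside $\nu^\circ$, both $\sum_{a<b}1$ and $\sum_{b\ne a}1$ vanish.

We also use \emph{nested systems} $j=1,\dots,l$. They share $x^0,W,B,\lambda$ and have $h_1\le\dots\le h_l$. We take $M_j$ replicas of system $j$, and $\nu^\circ$ is the value at $M_1=\dots=M_l=0$. If $x^a$ and $x^b$ come from systems $i\le j$, then $(x^a,x^b)$ has the law of $(x^a,x^0)$, by Bayes' rule in system $j$.

All our Hamiltonians have the form $U(x)-\frac12\cK(x,x)+\cK(x,x^0)$, where $U$ is a centered Gaussian field with covariance $\cK$. In \eqref{ham}, $\cK(x^a,x^b)=\frac12\lambda Nq_{ab}^2+hNq_{ab}+O(1)$. When $\cK$ depends on a parameter $t$, Gaussian integration by parts gives (see \cite[Lemma 1.4.2]{T} and \cite{CCM})
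\begin{align}
\frac d{dt}\nu(f)&=\nu^\circ\Big(f\sum_{a<b}\dot\cK(x^a,x^b)\Big),\label{der}\\
\frac d{dt}\E\log Z&=\E\big\langle\dot\cK(x^0,x^1)-\tfrac12\dot\cK(x^1,x^2)\big\rangle.\label{derZ}
\end{align}
Both formulas also hold conditionally on $x^0$ and on disorder independent of $U$. For nested systems, each pair in \eqref{der} carries the covariance between the fields of its two systems, and the pair $(0,a)$ carries the covariance of the system of $a$.

Write $\epsilon^a=x_N^a$ and $q^-_{ab}=q_{ab}-\epsilon^a\epsilon^b/N$. The \emph{cavity data} are the observations not involving site $N$, and $G$ is the resulting posterior of the first $N-1$ spins. Let $Q\in[0,K^2]$ be a function of the cavity data. Define $\nu_t$ by giving the pairs $(i,N)$ the signal-to-noise ratio $t\lambda$, and giving site $N$ additional side information of strength $(1-t)\lambda Q$. Then $\nu_1=\nu$. Under $\nu_0$ and given the cavity data, the $\epsilon^a$ are independent of the other spins, and are replicas of the scalar channel with $r=\lambda Q+h$.

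For nested systems we use $Q_1\le\dots\le Q_l$. Then $Q_{ab}$ denotes the value for the lower of the two systems, the label $0$ counting as the highest. Set
\[
\cV=\lambda\sum_{a<b}(q^-_{ab}-Q_{ab})\epsilon^a\epsilon^b,\qquad \mathsf d=\max|q^-_{ab}-Q_{ab}|.
\]
Maxima of this kind run over a bounded set of labels.

\begin{lemma}\label{l:cav}
We have $\nu_t(|f|)\le C\nu_{t'}(|f|)$ for all $t,t'\in[0,1]$, and for every $p\ge1$,
\begin{equation}\label{taylor}
\Big|\nu(f)-\sum_{j<p}\frac1{j!}\,\nu_0^\circ(f\cV^j)\Big|\le C\,\nu(|f|\,\mathsf d^p).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{der}, the $j$-th derivative of $\nu_t(f)$ is $\nu_t^\circ(f\cV^j)$. The first claim follows from Gronwall's lemma, and the second from Taylor's formula and the first.
\end{proof}

\begin{lemma}\label{l:lin}
Take deterministic $Q_j=\bq_j$ with $\bq_j=F(\lambda\bq_j+h_j)$. Put $\xi_{ab}=q_{ab}-\bq_{ab}$, $|\xi|=\max|\xi_{ab}|$ and $A_{ab,cd}=\Cov_{\nu_0}(\epsilon^a\epsilon^b,\epsilon^c\epsilon^d)$. For smooth $f=f(\xi)$,
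\[
\nu(\xi_{ab}f)=\lambda\,\nu^\circ\Big(f\sum_{c<d}A_{ab,cd}\,\xi_{cd}\Big)+\frac1N\sum_{c<d}A_{ab,cd}\,\nu(\partial_{cd}f)+O(\Err),
\]
where
\[
\Err=\nu\Big(|f|\Big(|\xi|^2+\frac1N\Big)\Big)+\frac{\|\nabla f\|_\infty}N\Big(\nu|\xi|+\frac1N\Big)+\frac{\|\nabla^2f\|_\infty}{N^2}.
\]
\end{lemma}

\begin{proof}
By symmetry among the sites, $\nu(\xi_{ab}f)=\nu((\epsilon^a\epsilon^b-\bq_{ab})f)$. Write $\xi_{cd}=\xi^-_{cd}+\epsilon^c\epsilon^d/N$ and expand $f$ to first order. Apply \eqref{taylor} with $p=2$ to the term containing $f(\xi^-)$, and with $p=1$ to those containing $\partial_{cd}f(\xi^-)$. Under $\nu_0$ the last spins factor out. This cancels the leading term and produces the coefficients $A$. Then return from $(\nu_0,\xi^-)$ to $(\nu,\xi)$ using \eqref{taylor} with $p=1$. Each step costs $O(\Err)$.
\end{proof}

\subsection{Overlap concentration}

We use Kahane's inequality \cite{Ka}. Let $U,U'$ be centered Gaussian fields whose bounded covariances satisfy $\cK+a\ge\cK'$ for a constant $a\ge0$. For a finite measure $\pi$ let $Z_U=\int e^{U(x)-\cK(x,x)/2}d\pi$, and define $Z_{U'}$ likewise. Then for concave $\phi$ of polynomial growth at $0$ and $\infty$, and an independent standard Gaussian $g$,
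\begin{equation}\label{kahane}
\E\,\phi\big(Z_U\,e^{\sqrt a\,g-a/2}\big)\le\E\,\phi(Z_{U'}).
\end{equation}

Let $\ell_\pm(r)$ be $\ell(r)$ with $x^0$ replaced by $\pm x^0$. Put $\psi_\pm(\theta,r)=\theta^{-1}\log\E e^{\theta\ell_\pm(r)}$, extended by $\E\ell_\pm(r)$ at $\theta=0$. These functions are smooth for $r\ge0$. With $y=B(r)+rx^0$, H\"older's inequality and a direct computation give
\begin{equation}\label{minus}
\psi_-\le\psi_+\quad(0\le\theta\le1),\qquad \psi(r)-\psi_-(0,r)=\mathrm{KL}\big(\mathrm{law}(y)\,\|\,\mathrm{law}(-y)\big).
\end{equation}
If $P$ is centered with unit variance, then $\ell_\pm(r)=(B(r)^2-r)/2+O(r^{3/2})$, which has variance $r^2/2+o(r^2)$. By smoothness we get, on compact sets,
\begin{equation}\label{theta}
\psi_\pm(\theta,r)=\psi_\pm(0,r)+\theta r^2/4+O(|\theta|r^3).
\end{equation}

\begin{lemma}\label{l:ld}
Let $\Gamma_\pm(\theta,m)=\psi_\pm(\theta,\lambda m+h)-(1+\theta)\lambda m^2/4$. For $\theta\in(0,1)$ and $m,m_0\ge0$, uniformly for bounded $\lambda$ and $h$,
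\begin{align*}
\nu(|q_{01}-m|\le1/N)^2&\le C\exp\big(N\theta[\Gamma_+(\theta,m)-\Gamma_+(-\theta,m_0)]\big),\\
\nu(|q_{01}+m|\le1/N)^2&\le C\exp\big(N\theta[\Gamma_-(\theta,m)-2hm-\Gamma_+(-\theta,m_0)]\big).
\end{align*}
If the sites have different priors, the same holds with $\psi_\pm$ averaged over the sites.
\end{lemma}

\begin{proof}
Restricting the partition function to a window of overlaps is the approach of \cite{EKJ}. Let $Z_m$ be the part of $Z$ coming from $|q_{01}-m|\le1/N$. The probability to be bounded is
\[
\E\,\frac{Z_m}Z\le\E\Big(\frac{Z_m}Z\Big)^{\theta/2}\le\big(\E Z_m^\theta\;\E Z^{-\theta}\big)^{1/2}.
\]
On the window, the planted two-body term is at most $\lambda m\,x\cdot x^0-\lambda Nm^2/2+C$. The two-body covariance plus $a=\lambda Nm^2/2+C$ dominates $\lambda m\,x\cdot x'$. Apply \eqref{kahane} with $\phi(z)=z^\theta$ and then drop the restriction to the window. The result factorizes over the sites and gives $\E Z_m^\theta\le Ce^{N\theta\Gamma_+(\theta,m)}$. For the window at $-m$, use also $h\,x\cdot x^0\le-h\,x\cdot x^0-2hNm+C$.

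Finally, $\E Z^{-\theta}$ is the expectation of $Z^{1-\theta}$ under pure noise. The same comparison, with $m_0$ in place of $m$, bounds it by $Ce^{-N\theta\Gamma_+(-\theta,m_0)}$.
\end{proof}

Take $h=0$, $m_0\in\cM$ and $\theta$ small, and sum over $O(N)$ windows. If $P$ is not symmetric, the divergence in \eqref{minus} is positive for $r>0$. So for every $\varepsilon>0$,
\begin{equation}\label{conc}
\nu\big(\mathrm{dist}(\hat q_{01},\cM)>\varepsilon\big)\le Ce^{-c_1N},
\end{equation}
uniformly for signal-to-noise ratios in a neighborhood of $\lambda$ that depends on $\varepsilon$. We fix $\varepsilon_N\ge N^{-1/2}$ tending to $0$ so slowly that $\mathrm{dist}(\hat q_{01},\cM)\le\varepsilon_N$ w.o.p., uniformly for signal-to-noise ratios $\lambda+O(N^{-1/2})$.

We will also use an elementary identity. For $0\le s<\lambda$ and $m'=((\lambda-s)m+sm_0)/\lambda$,
\begin{equation}\label{char}
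\psi(\lambda m')-\frac{(\lambda-s)m^2}4=\Phi(m')+\frac{sm_0^2}4-\frac{s(\lambda-s)}{4\lambda}(m-m_0)^2 .
\end{equation}

\subsection{Lemmata}

The first lemma handles the spin-flip symmetry.

\begin{lemma}\label{l:sign}
If $P$ is symmetric and $\cM=\{\bq\}$ with $\bq>0$, then $\nu(q_{01}q_{02}q_{12}\le0)\le Ce^{-c_1N}$, uniformly for signal-to-noise ratios near $\lambda$.
\end{lemma}

\begin{proof}
Given $x^0$, the kernel $Y=\sgn(q_{01}q_{02})\,(q_{12}-q_{01}q_{02}/K^2)$ is positive semidefinite in $(x^1,x^2)$, because $q_{00}\le K^2$. Hence $\nu(Y^p)\ge0$ for every integer $p\ge1$. Let $b=\bq^2/K^2\le\bq$. By \eqref{conc}, outside an exponentially small event, $|Y|\le\bq-b/2$ when $q_{01}q_{02}q_{12}>0$, and $Y\le-\bq-b/2$ otherwise. So for odd $p$,
\[
\nu(q_{01}q_{02}q_{12}\le0)\,(\bq+b/2)^p\le(\bq-b/2)^p+C^pe^{-c_1N}.
\]
Take $p$ to be a small multiple of $N$.
\end{proof}

In the setting of Lemma~\ref{l:sign} we run the cavity method as follows. Add to the cavity data an independent sample $\tilde x\sim G$, and replace $G$ by the probability measure $G^+=(1+\sgn(\tilde x\cdot x))\,G$. Call the resulting Bayesian model $\nu^+$. It is obtained from $\nu$ by flipping each $x^a$, including the signal, according to its sign against $\tilde x$, with ties broken at random. So flip-invariant functions have the same expectation under $\nu$ and $\nu^+$.

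Apply Lemma~\ref{l:sign} to the cavity system and the triple $(\tilde x,x^a,x^b)$, and then Lemma~\ref{l:cav}. This shows that under $\nu^+$ the overlaps are positive outside an exponentially small event. The step that uses the symmetry among sites becomes
\[
\nu\big(\hat q_{ab}f(\hat q)\big)=\nu\big(\sgn(q_{ab})\,\epsilon^a\epsilon^bf(\hat q)\big)=\nu^+\big(\epsilon^a\epsilon^bf(q)\big)+O(\|f\|_\infty e^{-c_1N}).
\]
All other cavity steps are valid for $\nu^+$. Thus the cavity equations hold for $\hat q$, up to exponentially small errors. In Sections~\ref{s:a} and~\ref{s:b} we write $q$ for $\hat q$.

The second lemma compares the model with systems in which some matrix information is traded for side information. Let $Z[m,w]$ be the part of $Z(\lambda,0)$ coming from $|q_{01}-m|\le w$. For $0<\eta<\lambda$ set
\[
\cF(m)=L(\lambda-\eta,\eta m)-N\eta m^2/4 .
\]

\begin{lemma}\label{l:var}
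Let $\varrho\le K^2+1$ satisfy $\Delta:=\varrho\sqrt{N\eta}\ge1$. Assume that $|q_{01}|\le C\varrho$ w.o.p., uniformly in the systems $(\lambda-s,sm)$ with $0\le s\le\eta$ and $0\le m\le\varrho$. Then:
\begin{enumerate}
\item[(i)] For each $\varepsilon>0$, uniformly in $m\in[0,\varrho]$ and $w>0$, w.o.p.
\[
\log Z[m,w]\le\cF(m)+N\eta w^2/2+N^\varepsilon\Delta .
\]
\item[(ii)] For each interval $I\subset[0,\varrho]$ of length $w$,
\[
\E\Big(\frac1w\int_I\cF-L(\lambda,0)\Big)_+\le C\Delta\sqrt{\varrho/w}.
\]
\item[(iii)] $\displaystyle\E\sup_{m\le\varrho}\Big|\cF(m)-\cF(0)-\frac{N\eta}2\int_0^m\big(\langle q_{12}\rangle_{\lambda-\eta,\eta m'}-m'\big)\,dm'\Big|\le C\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E'$ be the expectation given $x^0$ and $W(\lambda-\eta)$. In the remaining standard Gaussian variables, the squared gradients of $\cF(m)$ and $L(\lambda,0)$ are at most $N\eta m\langle q_{12}\rangle$ and $N\eta\langle q_{12}^2\rangle$. By the Gaussian Poincar\'e inequality in $L^p$, both quantities differ from their $\E'$-means by $O(\Delta)$ in every $L^p$.

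(i) Apply \eqref{kahane} under $\E'$ as in Lemma~\ref{l:ld}, with $a=N\eta m^2/2+C$ and $\phi(z)=\min(z/b,1)$. This gives
\[
\E'\phi\big(Z[m,w]\,e^{\sqrt a\,g}\big)\le\E'\phi\big(e^{\cF(m)+N\eta w^2/2+C}\big).
\]
The left side is at least half the conditional probability that $Z[m,w]\ge b$. With $\log b=\E'\cF(m)+N\eta w^2/2+N^\varepsilon\Delta/2$, the right side has mean $O(N^{-A})$ for every $A$.

(ii) By \eqref{derZ} and the triangle inequality,
\begin{align*}
\frac d{ds}\E'\Big[L(\lambda-s,sm)-\frac{Nsm^2}4\Big]&=N\,\E'\Big\langle\frac{(q_{12}-m)^2}4-\frac{(q_{01}-m)^2}2\Big\rangle+O(1)\\
&\le\frac N2\,\E'\langle(q_{01}-q_{12})^2\rangle+C .
\end{align*}
We bound the last term by averaging over the side information, as in \cite{Ba}. Let $\mathsf C$ be the posterior covariance matrix and $\chi=N^{-2}\E\tr\mathsf C^2$. By \eqref{der}, $\chi=N^{-1}\partial_h\nu(q_{01})$, so $\int_I\chi(\lambda-s,sm)\,dm\le C\varrho/(Ns)$. Also
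\[
\nu\big((q_{01}-q_{12})^2\big)=2N^{-2}\,\E\tr\big(\mathsf C\langle xx^{\mathsf T}\rangle\big)\le2\sqrt{\chi\,\nu(q_{12}^2)}\le C\varrho\sqrt\chi .
\]
Average over $m\in I$ and integrate over $s$. The total is at most $CN\varrho\int_0^\eta\sqrt{\varrho/(Nsw)}\,ds+C$, which is $O(\Delta\sqrt{\varrho/w})$.

(iii) It\^o's formula in $h$ gives $dL=\frac N2\langle q_{12}\rangle\,dh+\langle x\rangle\cdot d\tilde B$, where $\tilde B$ is the innovation Brownian motion. The martingale has expected quadratic variation $O(\Delta^2)$, and Doob's inequality concludes.
\end{proof}

\section{Proof of Theorem \ref{main}, the regular case (a)}\label{s:a}

For a single system,
\begin{equation}\label{A}
A_{ab,cd}=\alpha\,\mathbf 1_{\{a,b\}=\{c,d\}}+\beta\,|\{a,b\}\cap\{c,d\}|+\gamma .
\end{equation}
Let $\zeta=\sqrt N\xi$, $R_a=\sum_{c\ne a}\zeta_{ac}$ and $S=\sum_{c<d}\zeta_{cd}$. Let $D_a$ and $D$ be the same sums of the derivatives $\partial_{cd}=\partial/\partial\zeta_{cd}$. We write $Y\doteq\mathcal D$ when $\nu^\circ(fY)=\nu(\mathcal Df)+O(\sqrt N\,\Err)$. Lemma~\ref{l:lin} reads
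\[
\tau\zeta_{ab}-\lambda\beta(R_a+R_b)-\lambda\gamma S\doteq\alpha\partial_{ab}+\beta(D_a+D_b)+\gamma D .
\]
Sum this over $a<b$, and then over $b\ne a$. Constants sum to zero and $\sum_{b\ne a}R_b=2S-R_a$, so
\[
\tau S\doteq\alpha D,\qquad\tau'R_a-2\lambda\beta S\doteq(\alpha-\beta)D_a+2\beta D .
\]
Substituting back,
\begin{equation}\label{stein}
\zeta_{ab}\doteq\frac\alpha\tau\,\partial_{ab}+\frac\beta{\tau\tau'}(D_a+D_b)+\frac1{\tau^2}\Big(\gamma+\frac{4\lambda\beta^2}{\tau'}\Big)D=\sum_{c<d}\Sigma_{ab,cd}\,\partial_{cd},
\end{equation}
where $\Sigma$ is the covariance of the array in (a).

First take $f=\zeta_{01}$. By \eqref{conc}, for every $\varepsilon>0$,
\[
\sqrt N\,\Err\le CN\nu(|\xi_{01}|^3)+o(1)\le C\varepsilon\,\nu(\zeta_{01}^2)+o(1).
\]
Hence $\nu(\zeta_{01}^2)\le C$. Next take $f=e^{it\cdot\zeta}$, for which $\sqrt N\,\Err=O((1+|t|^2)N^{-1/2})$. By \eqref{stein}, the characteristic function satisfies $\nabla\phi_N(t)=-\Sigma t\,\phi_N(t)+O(N^{-1/2})$ on compact sets. Integrating along rays, as in \cite{CCM}, gives $\phi_N(t)\to e^{-t\cdot\Sigma t/2}$.\qed

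\section{Proof of Theorem \ref{main}, the degenerate case (b)}\label{s:b}

Here $\lambda\alpha=1$. We let the signal-to-noise ratio vary as $\lambda_t=\lambda+tN^{-1/2}$ with $|t|\le2$, and derive a closed equation in $t$ for the law of the overlaps. Write $\nu^t$ for the quenched measure at $\lambda_t$, and $u_t(q)=q-F(\lambda_tq)$, with $F$ extended smoothly to negative arguments.

In this section $R_a=\sum_{c\ne a}q_{ac}$, $S=\sum_{c<d}q_{cd}$, and $T=\nu^t((q_{01}-q_{23})^2)$ measures the thermal fluctuations. For a function $f$ of the overlaps, bounded by a power of $N$, put
\[
\cR=(\|f\|+\varepsilon_N\|\nabla f\|)\,T+(1+\|f\|+\|\nabla f\|)/N .
\]
The norms are suprema over the $O(\varepsilon_N)$-neighborhood of $\bq$, which contains the overlaps w.o.p. Within the cavity computation we drop the superscript $t$.

\paragraph{The cavity equation with a random center.}
Choose $Q=\langle q_{12}^-\rangle_G$. Then $\nu_0((q_{12}^--Q)^2)=\frac12\nu_0((q^-_{12}-q^-_{34})^2)$, and Lemma~\ref{l:cav} gives $\nu(\mathsf d^2)\le C(T+N^{-2})$. Consequently, if $\varphi$ has Lipschitz constant $O(\varepsilon_N)$ on that neighborhood, then
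\begin{equation}\label{center}
\nu^\circ\Big(f\sum_{b\ne a}\varphi(q_{ab})\Big)=O(\cR),\qquad\nu^\circ\Big(f\sum_{a<b}\varphi(q_{ab})\Big)=O(\cR),
\end{equation}
even if $\varphi$ depends on $Q$. Indeed, both expressions vanish if $\varphi(q_{ab})$ or $f$ is replaced by a function of $Q$. So we may subtract $\varphi(Q)$ and $f(Q,\dots,Q)$, which leaves $O(\varepsilon_N\|\nabla f\|(T+N^{-2}))$.

Proceed as in Lemma~\ref{l:lin}, but keep the derivatives of $f$ in the error. By \eqref{A},
\[
\nu\big(f\,(q_{ab}-F(\lambda_tQ))\big)=\lambda_t\,\nu^\circ\Big(f\big[\alpha_Q(q_{ab}-Q)+\beta_Q(R_a+R_b)+\gamma_QS\big]\Big)+O(\cR),
\]
with coefficients evaluated at $r=\lambda_tQ$. By Taylor's formula,
\[
F(\lambda_tQ)+\lambda_t\alpha_Q(q_{ab}-Q)=F(\lambda_tq_{ab})+O((q_{ab}-Q)^2).
\]
By \eqref{center} we may replace $\lambda_t\beta_Q$ and $\lambda_t\gamma_Q$ by $\lambda\beta$ and $\lambda\gamma$. Thus
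\begin{equation}\label{sd2}
\nu\big(f\,u_t(q_{ab})\big)=\lambda\beta\,\nu^\circ\big(f(R_a+R_b)\big)+\lambda\gamma\,\nu^\circ(fS)+O(\cR).
\end{equation}
Sum over $b\ne a$. Since $u'(\bq)=0$, the left side becomes $O(\cR)$ by \eqref{center}. Since $\beta>0$, we obtain
\begin{equation}\label{anom}
\nu^\circ(fR_a)=2\nu^\circ(fS)+O(\cR).
\end{equation}

Next, \eqref{der} and \eqref{center} with $\varphi(q)=(q-\bq)^2$ give
\begin{equation}\label{dt}
\frac d{dt}\nu^t(f)=\sqrt N\,\big[\bq\,\nu^\circ(fS)+O(\cR)\big].
\end{equation}
Set $\sigma^2=\gamma+4\beta$ and $w=\bq/\lambda$. Combining \eqref{sd2}, \eqref{anom} and \eqref{dt},
\begin{equation}\label{transport}
\frac d{dt}\nu^t(f)=\frac w{\sigma^2}\,\nu^t\big(f\,\sqrt Nu_t(q_{01})\big)+O(\sqrt N\cR).
\end{equation}
Let $\delta=N^{-1/(2k)}$ and $X_{ab}=(q_{ab}-\bq)/\delta$. On the neighborhood,
\[
\sqrt Nu_t(q_{01})=\omega X_{01}^k(1+o(1))-wt+o(1).
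\]

\paragraph{A priori bounds.}
Let $y(t)=\nu^t(X_{01})$ and $\Theta(t)=\sqrt N\,T/\delta$. Expanding the sums shows that $T/2=2\nu^\circ(q_{01}R_0)-\nu^\circ(q_{01}S)$. So \eqref{anom} with $f=q_{01}-\bq$ gives $T=6\nu^\circ(q_{01}S)+O(\varepsilon_NT+1/N)$.

For $f=X_{01}$ we have $\sqrt N\cR=O(\varepsilon_N\Theta)+o(1)$. Hence \eqref{dt} gives
\[
y'=(\bq/6+o(1))\,\Theta+o(1).
\]
Since $k+1$ is even, \eqref{transport} then gives
\[
y'\ge c_1\nu^t(X_{01}^{k+1})-C\ge c_1y^{k+1}-C\qquad\text{on }[-2,2].
\]
This forces $|y|\le C$ on $[-1,1]$. Otherwise $y$ would blow up within unit time, forwards if it were large and positive, backwards if it were large and negative. Integrating the last two displays,
\begin{equation}\label{apriori}
\int_{-1}^1\big[\Theta(t)+\nu^t(X_{01}^{k+1})\big]\,dt\le C .
\end{equation}

\paragraph{The limit.}
Let $f$ be a smooth, compactly supported function of the array $X$, and let
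\[
E_t(X)=\exp\Big(\frac{wt\,\omega X_{01}^k}{\sigma^2}-\frac{w^2t^2}{2\sigma^2}\Big).
\]
For the test function $f/E_t$ we have $\sqrt N\cR=o(1)(1+\Theta)$. By \eqref{transport} and \eqref{apriori}, $\nu^t(f/E_t)=\nu^0(f)+o(1)$ for $|t|\le1$.

Suppose that the law of $X$ under $\nu^0$ converges vaguely to $\pi$ along a subsequence. Then its law under $\nu^t$ converges vaguely to $E_t\pi$. By Fatou's lemma, for almost every $t$ the integrand in \eqref{apriori} is bounded along a further subsequence. For such $t$ the array is tight, and $T/\delta^2=\Theta/(\sqrt N\delta)\to0$. So $E_t\pi$ is a probability measure carried by constant arrays.

Therefore $\pi$ is carried by constant arrays, and $\int E_t\,d\pi=1$ for almost every $t\in[-1,1]$. This identifies a Laplace transform: $\pi$ is a probability measure under which $\omega X_{01}^k\sim\mathcal N(0,\sigma^2)$.\qed

\section{Proof of Theorem \ref{main}, the critical case (c)}\label{s:c}

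Let $\delta=N^{-1/3}$. We write $\tO$ for bounds up to powers of $\log N$. At $\lambda=1$ we have $\Phi(m)\le-c_1m^3$ on $[0,K^2+1]$. For $\lambda=1+O(\delta)$ and a small fixed $\theta$, \eqref{minus} and \eqref{theta} give $\Gamma_\pm(\theta,m)\le-c_2m^3+C\delta m^2$. Lemma~\ref{l:ld} with $m_0=0$ shows that
\[
|q_{01}|\le\delta\log N\qquad\text{w.o.p.}
\]
The same holds when each site has one of two priors satisfying the hypothesis of (c).

Put $X_{ab}=\delta^2\,x^a\cdot x^b$. All its moments are $\tO(1)$. Test functions $f=f(X)$ are as in the theorem. Define
\[
\mathcal W_2=\sum_{a<b}X_{ab}^2,\qquad\mathcal W_3=\sum_{a<b<c}X_{ab}X_{bc}X_{ac}+\frac{\kappa^2}6\sum_{a<b}X_{ab}^3 .
\]
We use \eqref{taylor} with $Q=0$, so that under $\nu_0$ the $\epsilon^a$ are i.i.d.\ with law $P$, and $\cV=\lambda\delta\sum_{a<b}X^-_{ab}\epsilon^a\epsilon^b$. Dropping the superscript on $X^-$ and averaging over the $\epsilon^a$,
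\begin{gather*}
\E_\epsilon\cV=0,\qquad\tfrac12\E_\epsilon\cV^2=\tfrac12(\lambda\delta)^2\mathcal W_2,\qquad\tfrac16\E_\epsilon\cV^3=(\lambda\delta)^3\mathcal W_3,\\
\E_\epsilon[\epsilon^a\epsilon^b\cV]=\lambda\delta X_{ab},\qquad\tfrac12\E_\epsilon[\epsilon^a\epsilon^b\cV^2]=(\lambda\delta)^2\,\partial_{ab}\mathcal W_3 .
\end{gather*}
Also $f(X)=f(X^-)+\delta^2\sum_{a<b}\epsilon^a\epsilon^b\partial_{ab}f(X^-)+\tO(\delta^4)$.

\paragraph{The equation \eqref{loop}.}
Let $\lambda=1+s\delta$. Symmetry among the sites gives $\delta\,\nu(X_{ab}f)=\nu(\epsilon^a\epsilon^bf)$. The two sides expand as
\[
\delta\,\nu_0(X_{ab}f)+\tO(\delta^3)\quad\text{and}\quad\nu_0^\circ\big(\delta^2\partial_{ab}f+\lambda\delta X_{ab}f+\delta^2f\,\partial_{ab}\mathcal W_3\big)+\tO(\delta^3).
\]
Subtract, divide by $\delta^2$ and return to $\nu$:
\begin{equation}\label{loopN}
\nu^\circ\big(\partial_{ab}f+f\,(sX_{ab}+\partial_{ab}\mathcal W_3)\big)=\tO(\delta).
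\end{equation}
This is \eqref{loop} up to $\tO(\delta)$. Apply it to $X_{ab}f$ and sum over $a<b$. Since $\sum_{a<b}f$ contributes zero,
\begin{equation}\label{virial}
\nu^\circ\big(X\cdot\nabla f+f\,(s\mathcal W_2+3\mathcal W_3)\big)=\tO(\delta).
\end{equation}

\paragraph{From $N$ to $N+1$.}
The coupling is $J_N=\lambda/N=N^{-1}+sN^{-4/3}$. We pass to $N+1$ in three steps. All expectations below may be evaluated in the original system, at a cost $\tO(\delta^4)$.

First change the coupling by $J_{N+1}-J_N=-\delta^6(1+\frac43s\delta)+O(\delta^9)$. By \eqref{der} and the symmetry among sites,
\[
\frac d{dJ}\nu(f)=\frac12\nu^\circ\Big(f\Big[\delta^{-4}\mathcal W_2-N\sum_{a<b}(\epsilon^a\epsilon^b)^2\Big]\Big),
\]
and the second derivative is $\tO(\delta^{-8})$. By \eqref{taylor} with $p=1$, $\nu^\circ(f\sum(\epsilon^a\epsilon^b)^2)=\tO(\delta)$, because constants sum to zero. So $\nu(f)$ changes by
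\[
-\tfrac12\delta^2\big(1+\tfrac43s\delta\big)\,\nu^\circ(f\mathcal W_2)+\tO(\delta^4).
\]
Second, add a spin at fixed coupling and fixed $\delta$. By \eqref{taylor} with $p=4$, the change is
\begin{equation}\label{add}
\tfrac12\lambda^2\delta^2\,\nu^\circ(f\mathcal W_2)+\delta^3\,\nu^\circ\big(f\mathcal W_3+X\cdot\nabla f\big)+\tO(\delta^4).
\end{equation}
Third, replace $\delta^2$ by $(N+1)^{-2/3}$ in the definition of $X$. The change is $-\frac23\delta^3\nu(X\cdot\nabla f)+\tO(\delta^4)$.

Since $\lambda^2=1+2s\delta+O(\delta^2)$, the three changes add up to
\[
\tfrac13\delta^3\,\nu^\circ\big(X\cdot\nabla f+f\,(s\mathcal W_2+3\mathcal W_3)\big)+\tO(\delta^4).
\]
By \eqref{virial} this is $\tO(N^{-4/3})$, which is summable in $N$. Hence $\nu(f)$ converges at rate $\tO(N^{-1/3})$. Polynomials are admissible test functions, so the array is tight and converges with all moments. Equation \eqref{loop} follows from \eqref{loopN}.

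\paragraph{Universality.}
The expansion \eqref{add} depends on the prior of the added spin only through $\kappa^2$. Replacing the prior of one site by another admissible prior with the same $\kappa^2$ therefore changes $\nu(f)$ by $\tO(\delta^4)$. Replacing all $N$ priors changes it by $\tO(\delta)$.

\paragraph{The limit is not Gaussian.}
Suppose it were, and let
\[
Y=X_{02}-X_{03}-X_{24}+X_{34},\qquad Y'=X_{12}-X_{15}-X_{26}+X_{56}.
\]
By exchangeability, the covariance of two entries depends only on their number of common labels. So $Y$ is uncorrelated with every entry except its own four, with which its covariance is $\pm\frac14\Var Y$. The same holds for $Y'$. By Wick's formula, \eqref{loop} with $f=YY'$ reduces to $(\frac14\Var Y)^2=0$, so $Y=0$. But then \eqref{loop} for the pair $(0,2)$ with $f=Y$ reads $1=0$.\qed

\section{Proof of Theorem \ref{main}, the multicritical case (d)}\label{s:d}

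Here $\lambda=1$, $\kappa^2=2$, and $-Cm^{k+1}\le\Phi(m)\le-c_1m^{k+1}$ on $[0,K^2+1]$. Set
\[
\delta=N^{-1/(2k-1)},\quad\cE=N\delta^{k+1}=\sqrt{N\delta^3},\quad\mu=\delta^\iota,\quad\eta=\mu\delta,\quad\varrho=\delta\log N,
\]
where $\iota\in(0,1/4)$ is a small constant fixed below. Note that $\cE$ is a positive power of $N$. We show that $\cF$ converges, on the scale $\cE$, to the process in (d), and then use Lemma~\ref{l:var}.

\paragraph{Concentration.}
Consider the system $(1-s,sm_0)$ with $s\le\eta$ and $0\le m_0\le\varrho$. Use Lemma~\ref{l:ld} with $\theta=1/\cE$, so that $N\theta=\delta^{-k-1}$ and $N\theta^2=\delta^{-3}$. By \eqref{minus}, \eqref{theta}, \eqref{char} and $k+1>3$, for every real $m$,
\[
\nu(|q_{01}-m|\le1/N)^2\le C\exp\Big(-c_2\Big|\frac m\delta\Big|^{k+1}+C\Big(1+\frac{m_0}\delta\Big)^{k+1}-\frac{s(m-m_0)^2}{8\,\delta^{k+1}}\Big).
\]
For negative $m$ we used the term $-2h|m|$ of that lemma. Three facts follow, each w.o.p.:
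\begin{itemize}
\item $|q_{01}|\le C\varrho$, which is the hypothesis of Lemma~\ref{l:var};
\item $|q_{01}-m_0|\le\delta^{5/4}$ when $s=\eta$;
\item $|q_{01}|\le\varrho$ when $s=0$ (take $m_0=0$).
\end{itemize}
Moreover, the divergence in \eqref{minus} is at least $c_1r^3$ for bounded $r$. Indeed, the third moments of $\pm y/\sqrt r$ differ by $2\kappa r^{3/2}$ and their sixth moments are bounded, which bounds their Hellinger distance from below. Lemma~\ref{l:ld} with a small fixed $\theta$ then gives $q_{01}\ge-N^{-1/3}\log N$ w.o.p.\ when $s=0$.

\paragraph{A CLT for nested systems.}
For $x\in[0,\log N]$ consider the system $(1-\eta,\eta x\delta)$. Let $r\in[0,x\delta]$ solve $\eta r+(1-\eta)u(r)=\eta x\delta$, and put $\bq=F(r)$. Then $r=(1-\eta)\bq+h$, so $\bq$ is a fixed point as required in Lemma~\ref{l:lin}. It increases with $x$, and uniformly in $x$,
\begin{equation}\label{shift}
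r=x\delta(1+o(1)),\qquad\eta\sqrt{N/\delta}\,(\bq-x\delta)=-\sqrt{N/\delta}\;u(r)=-\omega x^k(1+o(1)).
\end{equation}
In particular $|q_{01}-\bq|\le2\delta^{5/4}$ w.o.p.

Take nested systems with $x_1<\dots<x_l$. Put $y_j=r_j/\delta$, $y_{ij}=y_i\wedge y_j$ and $\zeta_{ab}=\eta\sqrt{N/\delta}\,\xi_{ab}$. Expanding the scalar channels at $r=0$ by \eqref{der} gives, up to $O(\varrho^2)$,
\[
A_{ab,ab}=1+2r_{ab},\qquad A_{ab,ac}=r_{bc},\qquad A_{ab,cd}=0\quad\text{for disjoint pairs}.
\]
Let $f$ be one of the variables $\zeta_{0a}$, or a Fourier mode $\exp(i\sum_at_a\zeta_{0a})$. Write $c\in j$ when $c$ labels a replica of system $j$, and define
\[
T^j=\sum_{c\in j}\zeta_{0c},\qquad R_a^j=\sum_{c\in j,\,c\ne a}\zeta_{ac},\qquad S^{ij}=\sum_{a\in i}R_a^j,\qquad D_j=\sum_{c\in j}\partial_{0c}.
\]
Multiply the equation of Lemma~\ref{l:lin} by $\eta\sqrt{N/\delta^3}$. With $\doteq$ denoting equality against $f$ as in Section~\ref{s:a}, for $a\in i$ and $b\in i'$ we get
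\begin{align}
(\mu-y_i)\zeta_{0a}-\sum_j\big(y_{ij}T^j+y_jR_a^j\big)&\doteq\mu^2\partial_{0a},\label{n1}\\
(\mu+|y_i-y_{i'}|)\zeta_{ab}-y_i\zeta_{0b}-y_{i'}\zeta_{0a}-\sum_j\big(y_{ij}R_b^j+y_{i'j}R_a^j\big)&\doteq0 .\label{n2}
\end{align}
Because $|\xi|\le2\delta^{5/4}$ w.o.p., the errors are now $O(\delta^{1/4}(1+\max_a\nu(\zeta_{0a}^2)))$.

We solve these equations by summation. Inside $\nu^\circ$, a sum over system $j$ has $0$ terms, or $-1$ terms if one label is excluded. Summing \eqref{n2} over $b\in i'$ and $a\in i$ gives $S^{ii'}\doteq0$ for $i\ne i'$. Summing it over $b$ alone then gives
\begin{align}
(\mu+|y_i-y_j|)R_a^j&\doteq y_iT^j+y_{ij}S^{jj}\qquad(j\ne i),\label{n3}\\
\mu R_a^i+2y_i\zeta_{0a}+2\sum_jy_{ij}R_a^j&\doteq y_i(T^i+S^{ii}).\label{n4}
\end{align}
Summing \eqref{n1} and \eqref{n4} over $a\in i$ gives $(\mu-y_i)T^i-y_iS^{ii}\doteq\mu^2D_i$ and $\mu S^{ii}+2y_i(T^i+S^{ii})\doteq0$. Hence
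\begin{equation}\label{n5}
T^i\doteq\mu\,\frac{\mu+2y_i}{\mu+y_i}\,D_i,\qquad T^i+S^{ii}\doteq\frac{\mu^2}{\mu+y_i}\,D_i .
\end{equation}
Finally, $(\mu+2y_i)$ times \eqref{n1} plus $y_i$ times \eqref{n4} eliminates $R_a^i$:
\begin{multline}\label{n6}
\mu(\mu+y_i)\zeta_{0a}\doteq(\mu+2y_i)\Big[\mu^2\partial_{0a}+\sum_jy_{ij}T^j+\sum_{j>i}(y_j-y_i)R_a^j\Big]\\
+\mu\sum_{j\ne i}y_{ij}R_a^j+y_i^2(T^i+S^{ii}).
\end{multline}
Every divisor was at least $\mu$, and every coefficient was $O(\log N)$. So the errors have been multiplied by at most $C(\mu^{-1}\log N)^{C_0}$, where $C_0$ is an absolute constant. We fix $\iota$ so small that this is $O(\delta^{-1/8})$.

For a single system, \eqref{n5} and \eqref{n6} give
\[
\zeta_{0a}\doteq\mu\,\frac{\mu+2y}{\mu+y}\,\partial_{0a}+y\,\frac{\mu+4y}{\mu+y}\,D .
\]
Hence $\nu(\zeta_{01}^2)\le C(1+x)$ and $\nu((\zeta_{01}-\zeta_{02})^2)\to0$, uniformly in $x\le\log N$. By exchangeability and Jensen's inequality, $\zeta_{01}-\langle\zeta_{12}\rangle\to0$ in $L^2$.

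For fixed $0<x_1<\dots<x_l$, \eqref{n5} gives $T^j\doteq2\mu D_j+O(\mu^2)$. By \eqref{n3}, $R_a^j$ is $O(\mu)$ for $j<i$ and $O(\mu^2)$ for $j>i$. Then \eqref{n6} becomes
\[
\zeta_{0a}\doteq4\sum_j(x_i\wedge x_j)\,D_j+o(1).
\]
As in Section~\ref{s:a}, it follows that the process $x\mapsto\langle\zeta_{12}\rangle$ converges to $2B(x)$ in finite-dimensional distributions, and that its covariances converge.

\paragraph{The limit.}
Let $V_N(x)=(\cF(x\delta)-\cF(0))/\cE$. We have $\Delta/\cE=\sqrt\mu\log N$, which decays like a power of $N$. By Lemma~\ref{l:var}(iii) and \eqref{shift}, uniformly in $x\le\log N$ and in probability,
\[
V_N(x)=\frac12\int_0^x\big(\langle\zeta_{12}\rangle-\omega y^k(1+o(1))\big)\,dy+o(1).
\]
The $L^2$ bound makes these integrals equicontinuous in probability. The convergence of covariances lets us approximate them by Riemann sums. So $V_N$ converges in law, locally uniformly, to $V(x)=\frac12\int_0^x(2B(y)-\omega y^k)\,dy$.

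The $L^2$ bound also gives $\E\int_0^{\log N}|\langle\zeta_{12}\rangle|(1+y)^{-2}dy\le C$. Thus $V_N(x)\le O_{\mathbb P}(1)(1+x)^2-c_1x^{k+1}$, and the maximizers of $V_N$ are tight. A continuous Gaussian process with non-degenerate increments almost surely attains its maximum at no more than one point \cite[Lemma 2.6]{KP}. So $X_N=\argmax V_N$ converges in law to $\argmax V$.

Cover $[-w,\varrho]$ by $O(N)$ windows of half-width $w=N^{-1/3}\log N$ with centers $m\in[0,\varrho]$. Note that $N\eta w^2=o(\cE)$. By Lemma~\ref{l:var}(i), w.o.p.\ every window satisfies
\[
\log Z[m,w]\le\cF(0)+\cE\,\big(V_N(m/\delta)+o(1)\big).
\]
Apply Lemma~\ref{l:var}(ii) to finitely many intervals whose length is a small multiple of $\delta$. By equicontinuity, $L(1,0)\ge\cF(0)+\cE(\max V_N-o_{\mathbb P}(1))$. Since $\log N=o(\cE)$, the windows at a fixed distance from $X_N$ carry vanishing Gibbs mass. So $q_{0a}/\delta-X_N\to0$ in probability for every $a$. By exchangeability, $(q_{ab}-q_{0a})/\delta\to0$ too.\qed

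\section{Proof of Theorem \ref{main}, the coexistence case (e)}\label{s:e}

Choose $\eta\le N^{-1/2}\log N$ such that $\sqrt N\eta\to\infty$ and $\sqrt N\eta\,\varepsilon_N\to0$. Lemma~\ref{l:var} applies with $\varrho=K^2+1$. Use (i) with $w=\varepsilon_N$, and (ii), (iii) with $I=[q_j,q_j+N^{-1/4}]$. In probability,
\begin{equation}\label{select}
\log Z[q_j,\varepsilon_N]\le\cF(q_j)+o(\sqrt N),\qquad L(\lambda,0)\ge\cF(q_j)-o(\sqrt N).
\end{equation}
For symmetric $P$ the window at $-q_j$ has the same weight as the one at $q_j$.

It suffices to show that $N^{-1/2}(\cF(q_j)-N\max\Phi)$ converges to $(G_j)$ and that $G$ has no ties. Indeed, \eqref{select} then shows that $\hat q_{0a}$ concentrates at the $q_j$ maximizing $\cF(q_j)$, and exchangeability extends this to all pairs.

For $0\le t\le\lambda-\eta$ consider the nested systems $(t,(\lambda-t)q_j)$, and let
\[
\cL_j(t)=N^{-1/2}\Big[L\big(t,(\lambda-t)q_j\big)-N\psi(\lambda q_j)+Ntq_j^2/4\Big].
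\]
The variable of interest is $\cL_j(\lambda-\eta)$. Let $e_j(t)=\nu((q_{01}-q_j)^2)$ in system $j$. By \eqref{derZ},
\begin{equation}\label{sumrule}
\E\cL_j(t)=\frac{\sqrt N}4\int_0^te_j+O(N^{-1/2}).
\end{equation}

\paragraph{The mean.}
We show that $\E\cL_j(t)\le o(1)$ at $t=\lambda-\eta$. Let $Z^+$ be the part of the partition function $Z$ of system $j$ with $q_{01}\ge-1/N$. We use the argument behind the positivity principle \cite{Pa}. Let $\mathcal U$ be the set of $x^0$ for which $\{x:x\cdot x^0\ge-1\}$ has posterior mass at most $z$, and let $\pi$ be the posterior mass of $\mathcal U$. Then
\[
0\le\langle q_{12}\mathbf 1_{x^1,x^2\in\mathcal U}\rangle\le\pi\big(K^2z-(\pi-z)/N\big),
\]
so $\pi\le CNz$. Hence $\mathbb P(Z^+/Z\le z)\le CNz$, and $\E\log(Z/Z^+)\le C\log N$.

Let $m(x)\ge0$ be a point of the grid $\mathbb N/N$ within $1/N$ of $q_{01}$. Add to the Hamiltonian an independent centered Gaussian field with covariance $\frac12tN(m(x)\wedge m(x'))^2$. By Jensen's inequality this does not decrease $\E\log Z^+$. The total two-body covariance is now at least $t\,(m(x)\wedge m(x'))\,x\cdot x'-C$. Up to the constant, this is the covariance of $\sum_iB_i'(t\,m(x))\,x_i$, for independent Brownian motions $B_i'$. Apply \eqref{kahane} with $\phi=\log$, and bound the planted term as in Lemma~\ref{l:ld}. We obtain
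\[
\E\log Z\le\E\max_m\Big\{\sum_{i\le N}\ell_i(tm+\eta q_j)-\frac{Ntm^2}4\Big\}+C\log N,
\]
where the $\ell_i$ are i.i.d.\ copies of the process $\ell$. With $Y(r)=N^{-1/2}\sum_i(\ell_i(r)-\psi(r))$, the identity \eqref{char} gives
\[
\E\cL_j(t)\le\E\max_m\Big\{Y(tm+\eta q_j)-Y(\lambda q_j)-c_1\sqrt N\eta\,(m-q_j)^2\Big\}+o(1).
\]
We have $\E|Y(r)-Y(r')|^4\le C|r-r'|^2$. By Kolmogorov's criterion, the $\frac18$-H\"older seminorm of $Y$ is bounded in $L^4$. Since $\sqrt N\eta\to\infty$, the right side is at most $o(1)$. By \eqref{sumrule},
\begin{equation}\label{small}
\sqrt N\int_0^{\lambda-\eta}e_j(t)\,dt\to0 .
\end{equation}

\paragraph{The Gaussian limit.}
We interpolate the characteristic function, following \cite{GT}. Let $\chi(t)=\E\exp(i\sum_j\theta_j\cL_j(t))$. Between replicas of systems $i$ and $j$ with overlap $q$,
\[
\dot\cK=\tfrac12N\big[(q-q_i\wedge q_j)^2-(q_i\wedge q_j)^2\big]+O(1).
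\]
By nesting, the first square has mean $e_{i\wedge j}(t)$. In the terms of first order in $\theta$, the second square cancels the centering of $\cL_j$. So Gaussian integration by parts gives
\[
\chi'(t)=\frac14\sum_{i,j}\theta_i\theta_j(q_i\wedge q_j)^2\,\chi(t)+O\Big(\sqrt N\sum_je_j(t)+N^{-1/2}\Big).
\]
At $t=0$ the spins are independent and the classical CLT applies. By \eqref{small}, $(\cL_j(t_N))_j$ converges in law to $(G_j)$ for every sequence $t_N\in[\lambda-2\eta,\lambda-\eta]$.

\paragraph{Absence of ties.}
By \eqref{small} we can choose such a sequence with $e_j(t_N)\to0$ for all $j$. Let $\Xi=N^{-1}\sum_{i<i'}x_i^0x_{i'}^0W_{ii'}(t_N)$. Integration by parts gives $\E[\Xi\,\cL_j(t_N)]\to\lambda q_j^2/2$. The variable $\Xi$ is bounded in $L^4$. The $\cL_j$ are bounded in $L^2$, by the Gaussian Poincar\'e and Efron--Stein inequalities. Hence $\cL_i-\cL_j$ cannot tend to $0$ in probability when $i\ne j$. So $\Var(G_i-G_j)>0$.\qed

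\section{Conclusions and perspectives}

For bounded spins, the scale of the overlap fluctuations on the Nishimori line is fixed by the number of maximizers of the potential, their position and their order of degeneracy. The replicas fluctuate separately in cases (a) and (c). In the other three cases the disorder dominates and all overlaps move together. The variable in (d) is of the type that describes Burgers' equation with Brownian initial data \cite{Si}.

Four of the five limits are explicit. The limit in (c) is proved to exist, to be universal and to satisfy \eqref{loop}, but we have no closed form for it, and we do not know whether \eqref{loop} characterizes it. For $\kappa=0$ we expect a description through the edge of a critically spiked random matrix, parallel to \cite{DH2}. We have not treated unbounded spins, vector spins, or the finer fluctuations inside each phase at coexistence.

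\appendix
\section{The potential is not flat}

We show that $u$ vanishes to finite order at every zero in $[0,\infty)$. Let $\varphi_r$ be the density of $\mathcal N(0,r)$ and $\Lambda(y,r)=\int e^{yx-rx^2/2}dP(x)$. For a function $f$ of $n$ scalar replicas, $\nu(f)=\int\varphi_r(y)\,\Lambda(y,r)\,\langle f\rangle\,dy$.

Let $\operatorname{Re}r>0$ and $|\operatorname{Im}r|<K^{-2}$. The integrand of $\Lambda$ has argument at most $1/2$ in absolute value, so $|\langle f\rangle|\le2^n\|f\|_\infty$. Hence $\nu(f)$, and in particular $F$, is holomorphic in this half-strip. Since $F$ is bounded on $(0,\infty)$, the function $v(r)=F(r)-r/\lambda$ is not identically zero. This settles the positive zeros.

Suppose that all derivatives of $v$ vanish at $0^+$. By \eqref{der}, $F^{(j)}=\nu^\circ(\epsilon^0\epsilon^1(\sum_{a<b}\epsilon^a\epsilon^b)^j)$. This is a combination of monomials in at most $2j+2$ replicas, whose coefficients have total size at most $C^jj!^2$. On the disc $\Omega=\{\operatorname{Re}(1/r)>K^2\}$ we get
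\[
|F^{(j)}(r)|\le C^{j+1}j!^2\int|\varphi_r(y)|\,e^{K|y|}\,dy\le C^{j+2}j!^2\,\big(|r|\operatorname{Re}(1/r)\big)^{-1/2}.
\]
The last factor is $O(|r|^{-1/2})$ on $\Omega$, and it is bounded on each sector $|\arg r|\le\pi/2-\varepsilon$. So all derivatives of $v$ tend to $0$ along every ray from the origin into $\Omega$.

Taylor's formula on such rays gives $|v(r)|\le C^{j+1}j!\,|r|^{j-1/2}$ for all $j\ge2$. Optimizing in $j$ yields $|v(r)|\le Ce^{-c_1/|r|}$ on $\Omega$. Thus $z\mapsto v(1/z)$ is holomorphic in a half-plane and is $O(e^{-c_1|z|})$ there. Such a function vanishes identically \cite[\S5.8]{Ti}, a contradiction. This is the classical uniqueness argument of Borel summation.\qed

\end{document}
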